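\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Nonlinear Additive Index Codes Need Polynomial Rate on Almost All Unicast Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlinear index codes beat linear ones on specially built instances. Whether they help on a typical instance is open: the broadcast rate of a random instance with $n$ users is only known to lie between order $\log n$ and order $n/\log n$. We prove a polynomial converse for all binary codes whose broadcast is the XOR of arbitrary functions of the individual messages. With high probability, every such additive code has rate at least $n^{1/3-o(1)}$, whatever its block length. More generally, an arbitrary binary code in which a message interacts nonlinearly with $b$ others on average has rate at least a constant times $(n/(b+1))^{1/3-\eps}$. The proof rests on a linearization theorem that holds for every instance. It also yields a square law: an additive code of rate $r$ implies a binary linear code of rate $r^2n^{o(1)}$. The main tool is the entropic polynomial Freiman--Ruzsa theorem. The problem for codes with unrestricted interaction remains open.
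\end{abstract}

\section{Introduction}

In index coding \cite{BK,BBJK}, a server holds $n$ messages and broadcasts one word to $n$ users. User $i$ wants message $i$ and already holds some of the others. The broadcast rate measures how many bits must be sent per message bit when the messages are long.

Linear codes do not always attain this rate. Lubetzky and Stav \cite{LS} separated linear from nonlinear codes by playing two characteristics against each other. The network of Dougherty \textit{et al.} \cite{DFZ} led to separations from vector linear codes over all fields \cite{RSG,MCJ}, and Blasiak \textit{et al.} \cite{BKL} obtained a polynomial gap. Sharififar \textit{et al.} \cite{SSA} gave a unicast example with 36 users. It is even undecidable whether the rate of a given linear code can be improved \cite{Undec}.

All of these instances were designed for the purpose. For a uniformly random instance, a clique cover gives rate $O(n/\log n)$. No scalar linear code does better by more than a constant factor \cite{GRW,ABGMM}, which sharpens the bound of \cite{HL}. The same order was recently obtained for the related inertia bound \cite{CZ}. These proofs count low-dimensional objects and lose their force as the block length grows. For vector linear codes over a fixed field, a tensor product argument \cite{LS,BC} gives $\Omega(\sqrt n)$. For the broadcast rate itself, the only converse we know is the acyclic subgraph bound, which is of order $\log n$.

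\textbf{Open Problem \cite{LS,GRW}}: How short can a nonlinear index code for a random instance be? In particular, must its rate be polynomial in $n$?

We answer the second question positively for \emph{additive} codes, whose broadcast has the form
\[
 f_1(x_1)\oplus\dots\oplus f_n(x_n).
\]
The maps $f_j$, the decoders and the block length are arbitrary, and all may depend on the whole instance. This class contains all vector linear codes in characteristic two. After cancelling its side information, a user sees its own term plus the terms it lacks. Additive codes are therefore the linear and nonlinear codes of wired topological interference management \cite{Jafar} over $\F$ with unit gains.

Our bound extends to encoders that do combine different messages nonlinearly, provided that not too many pairs are combined. For example, the nonlinear encoder of \cite{SSA} multiplies only four of its messages with one another. We do not settle the problem for unrestricted encoders.

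\subsection{Summary of Contributions}
\begin{enumerate}[leftmargin=*]
\item On almost all instances, any binary code that is additive on some $u$ of the messages has rate $\Omega(u^{1/3-\eps})$. On every instance, an additive code of rate $r$ implies a linear code of rate $O(n^\eps r^2)$ (Section~\ref{sec:main}).
\item If a random vector over $\F$ has entropy rate at least $1/m$ in every quotient space, then the sum of $m^{1+o(1)}$ independent copies has entropy rate close to one (Section~\ref{sec:mix}).
\item An additive code of rate $r$ can be replaced by a linear code of rate $2r$ on most of a random set of $n^{1-o(1)}/r$ users (Section~\ref{sec:lin}).
\end{enumerate}

Section~\ref{sec:mix} uses the theorem of Gowers, Green, Manners and Tao \cite{GGMT}, and also their method of sums, fibres and four independent copies. Using that theorem to force entropy growth under repeated doubling appears in the work of Abbe \textit{et al.} \cite{ASSV} on Reed--Muller codes. The closest result to our Proposition~\ref{prop:growth} is due to Cohen \cite{Cohen}. His theorem on moderate doubling is in essence its first half, for unconditioned variables. We need a conditional form and a dual form, and we prove both in full.

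\section{System Model and Background}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Vector spaces are finite-dimensional over $\F$, so $+$ is XOR. Entropy $H$ and mutual information $I$ are in bits. The uniform variable on a subspace $S$ is $U_S$, and it is independent of everything else. Constants written $c_\eps$ or $C_\eps$ are positive and depend only on $\eps$.

\subsection{System Model}
An instance $\I$ has users $[n]$ and messages $x_1,\dots,x_n\in\F^t$. User $i$ wants $x_i$ and knows $x_j$ for $j\in A_i\subseteq[n]\setminus\{i\}$. Its interfering set is $B_i=[n]\setminus(A_i\cup\{i\})$.

\subsection{General Index Code}
\begin{defn}[Binary Index Code]
A $(t,N)$ code is a map $f:(\F^t)^n\to\F^N$ such that, for each $i$, $x_i$ is a function of $f(x)$ and $(x_j)_{j\in A_i}$. Its rate is $N/t$. The broadcast rate $\beta_\I$ is the infimum of all rates.
\end{defn}

\subsection{Additive and Linear Index Codes}
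\begin{defn}[Additive Code]
A code is \emph{additive on} $L\subseteq[n]$ if, for some fixed values of the messages outside $L$, it has the form $\sum_{j\in L}f_j(x_j)$ with arbitrary maps $f_j:\F^t\to\F^N$. It is \emph{additive} if $L=[n]$. The infimum of the rates of additive codes is $\beta^\oplus_\I$.
\end{defn}

\begin{defn}[Linear Code]
An additive code is \emph{linear} if $f_j(x_j)=\boldsymbol H_jx_j$ for binary matrices $\boldsymbol H_j$. The infimum of the rates of linear codes is $\lambda_\I$.
\end{defn}

Thus $\beta_\I\le\beta^\oplus_\I\le\lambda_\I\le n$.

\begin{defn}[Interaction]
Two messages \emph{interact} in $f$ if the change in $f$ caused by replacing one of them depends on the other, for some values of the remaining messages.
\end{defn}

If no two messages of $L$ interact, then $f$ is additive on $L$. To see this, start from zero and change the messages of $L$ one at a time.

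\subsection{Graph Definitions}
\begin{defn}[Subinstance and Complement]
The subinstance $\I[L]$ has users $L$ and side information sets $A_i\cap L$. The complement $\bar\I$ is obtained by exchanging $A_i$ and $B_i$ for every $i$.
\end{defn}

A code that is additive on $L$ gives an additive code of the same rate for $\I[L]$.

\begin{defn}[Random Instance]
In the directed model, an independent fair coin for each ordered pair $(i,j)$ decides whether $j\in A_i$. In the undirected model $G(n,1/2)$, one coin decides both $j\in A_i$ and $i\in A_j$.
\end{defn}

Everything below holds in both models. In both, with probability $1-o(1)$, there are $\frac12\log_2n$ users none of whom knows the message of another \cite{Bol}. In that case
\begin{equation}\label{eq:mais}
 \beta_\I\ge\tfrac12\log_2 n .
\end{equation}

\begin{defn}[Reducible Instance]
An instance with $k$ users is \emph{$r$-reducible} if some set of at least $0.9k$ users induces a subinstance with linear rate $\lambda\le2r$.
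\end{defn}

\section{A Polynomial Converse and a Square Law}\label{sec:main}

\begin{thm}\label{thm:random}
With probability $1-o(1)$, a random instance with $n$ users has the following property. For every $\eps>0$, every code of any block length that is additive on a set of $u\ge1$ messages has rate at least $c_\eps u^{1/3-\eps}$. In particular,
\[
 \beta^\oplus_\I\ge n^{1/3-o(1)} .
\]
\end{thm}

\begin{thm}\label{thm:square}
For every $\eps>0$ and every instance with $n$ users,
\[
 \lambda_\I\le C_\eps\, n^\eps\,(\beta^\oplus_\I)^2 .
\]
\end{thm}

Both are deduced from the following statement, which is Theorem~\ref{thm:lin} in Section~\ref{sec:lin}.
\begin{itemize}[leftmargin=*]
\item Suppose that $\I$ has $n$ users and an additive code of rate at most $r$. If $1\le k\le n^{1-\eps}/(C_\eps r)$, then at least $90\%$ of the $k$-user subinstances of $\I$ are $r$-reducible.
\end{itemize}

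We also need two facts about linear codes. The first is the tensor argument of Haemers \cite{Haemers}, as used in \cite{LS,BC}.

\begin{lem}\label{lem:tensor}
Every instance with $k$ users has $\lambda_\I\lambda_{\bar\I}\ge k$.
\end{lem}
\begin{proof}
In a linear $(t,N)$ code for $\I$, the matrix $\boldsymbol H_i$ has rank $t$, and its column space meets that of $(\boldsymbol H_j)_{j\in B_i}$ only in zero. So there is a matrix $\boldsymbol D_i$ with $\boldsymbol D_i\boldsymbol H_i=\boldsymbol I_t$ and $\boldsymbol D_i\boldsymbol H_j=0$ for $j\in B_i$. Take such matrices also for a linear $(t',N')$ code for $\bar\I$. Then $(\boldsymbol D_i\otimes\boldsymbol D'_i)(\boldsymbol H_j\otimes\boldsymbol H'_j)$ is the identity for $i=j$ and zero otherwise. Hence $\boldsymbol I_{ktt'}$ factors through dimension $NN'$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $12\le k\le u$ and $r=\sqrt{k/20}$. The probability that at least $90\%$ of the $k$-user subinstances of a random $u$-user instance are $r$-reducible is at most $\exp(-u^2/(10k))$.
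\end{lem}
\begin{proof}
First let $\I$ be random with $k$ users. Let $F(\I)$ be the largest size of a set $R$ with $\lambda_{\I[R]}\le2r$. Apply Lemma~\ref{lem:tensor} to the intersection of two optimal sets, one for $\I$ and one for $\bar\I$. This gives
\[
 F(\I)+F(\bar\I)\le k+4r^2=1.2k .
\]
Since $\I$ and $\bar\I$ have the same law, $\E F\le0.6k$. Changing the coins at one user changes $F$ by at most one. McDiarmid's inequality \cite{McD}, with the coins exposed user by user, gives
\begin{equation}\label{eq:one}
 \Pr(\I\text{ is $r$-reducible})\le e^{-0.18k}.
\end{equation}

To pass to $u$ users we follow the entropy argument of \cite{GLSS}. Let $p>0$ be the probability in the statement, and let $\mu$ be the law of the coins conditioned on that event. Its divergence from the uniform law is $\ln(1/p)$ nats. For a $k$-set $R$, let $\kappa_R$ be the divergence of the marginal of $\mu$ on the coins inside $R$. Each coin lies in the same fraction of the $k$-sets, and this fraction is at most $k^2/u^2$. Shearer's inequality \cite{CGFS} therefore gives
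\[
 \E_R\,\kappa_R\le(k^2/u^2)\ln(1/p).
\]
By data processing and \eqref{eq:one},
\[
 \kappa_R\ge0.18k\cdot\mu(\I[R]\text{ is $r$-reducible})-\ln2 .
\]
Averaging gives $\E_R\,\kappa_R\ge0.162k-\ln2\ge k/10$. The two estimates prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For $u\ge(20\ln n)^3$, put $k_u=\lfloor u^{2/3}\rfloor$ and $r_u=\sqrt{k_u/20}$. Call a set $L$ of size $u$ \emph{exceptional} if at least $90\%$ of the $k_u$-user subinstances of $\I[L]$ are $r_u$-reducible. By Lemma~\ref{lem:tail}, the expected number of exceptional sets of size $u$ is at most
\[
 n^u\exp(-u^{4/3}/10)\le n^{-u}.
\]
So with probability $1-o(1)$ no set is exceptional and \eqref{eq:mais} holds. Fix such an instance.

Let a code of rate $r$ be additive on $L$, with $|L|=u$. If $u<(20\ln n)^3$, then \eqref{eq:mais} gives $r=\Omega(u^{1/3})$. Otherwise, $\I[L]$ has an additive code of rate $r$. If both $r\le r_u$ and $k_u\le u^{1-\eps}/(C_\eps r)$ held, Theorem~\ref{thm:lin} would make $L$ exceptional. Hence
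\[
 r\ge\min\Big\{r_u,\ \frac{u^{1-\eps}}{C_\eps k_u}\Big\}\ge c_\eps u^{1/3-\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take an additive code of rate $r\ge1$, and put $W=Cn^{\eps/2}r$, where $C\ge1$ is the constant of Theorem~\ref{thm:lin} for $\eps/2$. We remove users in rounds. Suppose that $n'$ users remain; they still have an additive code of rate $r$.

If $n'\ge W$, Theorem~\ref{thm:lin} finds at least $0.9\lfloor n'/W\rfloor$ of them with linear rate at most $2r$. If $n'<W$, take a single user. Either way, we remove at least $n'/(3W)$ users. After at most $3W\ln n+1$ rounds none remain.

Sending the linear codes of the rounds side by side, at a common block length, gives
\[
 \lambda_\I\le2r(3W\ln n+1)\le C_\eps n^\eps r^2 .
\]
Finally let $r$ tend to $\beta^\oplus_\I$.
\end{proof}

\begin{cor}
With probability $1-o(1)$, a random instance has the following property. For $0<\eps<1/3$, every code in which a message interacts with $b$ others on average has rate at least $c_\eps(n/(b+1))^{1/3-\eps}$.
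\end{cor}
\begin{proof}
By Tur\'an's theorem, there is a set of at least $n/(b+1)$ messages no two of which interact. Apply Theorem~\ref{thm:random}.
\end{proof}

Thus a code of rate $n^{o(1)}$ for a typical instance, if one exists, must have $n^{2-o(1)}$ interacting pairs of messages. There is also an explicit form of the converse.

\begin{cor}\label{cor:paley}
Every instance satisfies
\[
 \max\{\beta^\oplus_\I,\beta^\oplus_{\bar\I}\}\ge c_\eps n^{1/3-\eps}.
\]
Hence $\beta^\oplus_\I\ge n^{1/3-o(1)}$ for Paley graphs and all other self-complementary graphs.
\end{cor}
\begin{proof}
Let both $\I$ and $\bar\I$ have additive codes of rate at most $r$, and put $k=\lfloor n^{1-\eps}/(C_\eps r)\rfloor$. If $k=0$, the claim is immediate. Otherwise, by Theorem~\ref{thm:lin}, some $k$-set is $r$-reducible for both instances. The two witnessing subsets share at least $0.8k$ users. Lemma~\ref{lem:tensor} gives $4r^2\ge0.8k$, so $r^3\ge n^{1-\eps}/(10C_\eps)$.
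\end{proof}

\begin{rem}\label{rem:LS}
Theorem~\ref{thm:square} and Corollary~\ref{cor:paley} are false with $\beta$ in place of $\beta^\oplus$. The instances of \cite{LS} have $\beta_\I\le n^{o(1)}$ and $\lambda_{\bar\I}\le n^{o(1)}$, so $\lambda_\I\ge n^{1-o(1)}$ by Lemma~\ref{lem:tensor}. For these instances Theorem~\ref{thm:square} gives $\beta^\oplus_\I\ge n^{1/2-o(1)}$.
\end{rem}

\subsection{Prerequisite Material for Theorems \ref{thm:mix} and \ref{thm:lin}}

A \emph{labelled variable} $X$ in a space $V$ consists of a finite random label $\omega$ and, for each label, a $V$-valued random variable $X_\omega$. All entropies are conditional on the label, so $H(X)=\E_\omega H(X_\omega)$. We identify variables that differ only by renaming labels or by a translation depending on the label. Independent copies carry independent labels. The \emph{deficiency} of $X$ is
\[
 D(X)=\dim V-H(X).
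\]

For a subspace $S$, the image of $X$ in $V/S$ is $X\bmod S$. The variable $X|_S$ is obtained by adding $X\bmod S$ to the label and translating into $S$. The ambient spaces of these two variables are $V/S$ and $S$, respectively. We write
\[
 H_S(X)=H(X|_S)=H(X)-H(X\bmod S).
\]

Let $X_1,X_2$ be independent copies of $X$. The \emph{sum} $\sigma X$ is $X_1+X_2$, labelled by both labels. The \emph{fibre} $\varphi X$ is $X_1$, labelled by both labels and by $X_1+X_2$.

Adding information to the label cannot increase $H(X)$, $H_S(X)$, $H(X\bmod S)$ or $H(\sigma X)$. Adding an independent variable to $X$ cannot decrease the first three. For independent $X,Y,Z$ we also have the standard submodularity inequality \cite{KV}
\begin{equation}\label{eq:KV}
\begin{split}
 &H(X+Y+Z)-H(Y+Z)\\
 &\qquad\le H(X+Y)-H(Y).
\end{split}
\end{equation}

For unlabelled variables, the Ruzsa distance is
\[
 d[X;Y]=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),
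\]
where $X',Y'$ are independent with the laws of $X,Y$. We quote two results. The first is the entropic polynomial Freiman--Ruzsa theorem, and the second is the entropic Balog--Szemer\'edi--Gowers lemma.

\begin{prop}[{\cite[Theorem 1.8]{GGMT}}]\label{prop:PFR}
For unlabelled $X,Y$ in $V$ there is a subspace $K$ with
\[
 d[X;U_K]+d[Y;U_K]\le11\,d[X;Y].
\]
\end{prop}

\begin{prop}[{\cite[Lemma A.2]{GGMT}}]\label{prop:BSG}
Let $X,Y$ be jointly distributed in $V$, and let $Z=X+Y$. Then
\begin{align*}
 &\E_z\,d[(X\mid Z=z);(Y\mid Z=z)]\\
 &\qquad\le3I(X;Y)+2H(Z)-H(X)-H(Y).
\end{align*}
\end{prop}

\begin{lem}\label{lem:near}
Let $X$ be labelled, and let $K_\omega$ be a subspace for each label. Put
\begin{align*}
 e_1&=\E_\omega H(X_\omega\bmod K_\omega),\\
 e_2&=\E_\omega[\dim K_\omega-H_{K_\omega}(X_\omega)].
\end{align*}
Then $e_1,e_2\ge0$ and $e_1+e_2=2\,\E_\omega d[X_\omega;U_{K_\omega}]$. Moreover, if $K=K_{\omega'}$ for an independent label $\omega'$, then
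\begin{align}
 \E\dim K&=H(X)-e_1+e_2,\label{eq:dimK}\\
 H(\sigma X)&\ge\E_K H(X\bmod K)+H(X)-e_1.\label{eq:sumK}
\end{align}
\end{lem}
\begin{proof}
The two identities follow from the definitions and from $H(Y+U_S)=H(Y\bmod S)+\dim S$. For independent $Y,Y'$,
\begin{align*}
 H(Y+Y')&=H((Y+Y')\bmod S)+H_S(Y+Y')\\
 &\ge H(Y\bmod S)+H_S(Y').
\end{align*}
Take $Y=X_\omega$, $Y'=X_{\omega'}$ and $S=K_{\omega'}$, and average.
\end{proof}

\section{Sums of Independent Copies}\label{sec:mix}

\begin{thm}\label{thm:mix}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $m,M\ge1$, and let $X$ be a labelled variable in $V$ such that
\[
 H(X\bmod T)\ge\frac{\codim T}{m}\quad\text{for every subspace }T .
\]
Then the sum of any $k\ge C_\eps m^{1+\eps}M^\eps$ independent copies of $X$ has entropy at least $(1-1/M)\dim V$.
\end{thm}

The proof needs two estimates. At low entropy rate, a doubling step almost doubles the entropy. At high entropy rate, it removes almost all of the deficiency. We prove them together, by reading the following symbols in two ways.
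\begin{center}
\begin{tabular}{c|cc}
 & Reading A & Reading B\\ \hline
 $h(X)$ & $H(X)$ & $D(X)$\\
 $PX$ & $\sigma X$ & $\varphi X$\\
 $QX$ & $\varphi X$ & $\sigma X$\\
 $X^S$ & $X\bmod S$ & $X|_S$\\
 $c(S)$ & $\dim S$ & $\codim S$\\
 $\pi_S(X)$ & $H_S(X)$ & $D(X\bmod S)$
\end{tabular}
\end{center}
We call $X^S$ a \emph{reduction} of $X$ with \emph{cost} $c(S)$. In both readings,
\[
 \pi_S(X)=h(X)-h(X^S).
\]
We say that $X$ is \emph{$\delta$-spread} if $\pi_S(X)\le\delta c(S)$ for all $S$.

\begin{lem}\label{lem:rules}
In both readings:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $h(PX)\ge h(X)\ge0$ and $h(PX)+h(QX)=2h(X)$.
\item $(PX)^S=P(X^S)$. Two successive reductions form one reduction, and their costs add. The reduction of cost zero changes nothing.
\item $\pi_S(QX)\le\pi_S(X)\le\pi_S(PX)$.
\end{enumerate}
\end{lem}
\begin{proof}
The identity in (i) is the chain rule
\[
 H(X_1,X_2)=H(X_1+X_2)+H(X_1\mid X_1+X_2).
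\]
The inequalities in (i) and (iii) hold because $\sigma$ adds an independent variable and $\varphi$ enlarges the label.

Part (ii) is immediate in Reading A. In Reading B, both $(\varphi X)|_S$ and $\varphi(X|_S)$ are $X_1$ given the two labels, the sum $X_1+X_2$ and the coset $X_1\bmod S$. Also $(X|_S)|_T=X|_T$ for $T\subseteq S$.
\end{proof}

\begin{lem}\label{lem:end}
In either reading, put $J=h(QPX)-h(PQX)$ and $Y=\sigma\varphi X$. Then $J\ge0$, and
\begin{gather}
 h(QPX)-J\le h(Y)\le h(QPX),\label{eq:Y1}\\
 h(PY)\le h(PQPX),\label{eq:Y2}\\
 \pi_S(Y)\le\pi_S(PX)\quad\text{for every }S.\label{eq:Y3}
\end{gather}
Moreover, there is a random subspace $K$ with
\begin{align}
 \E\,c(K)&\le h(Y)+33J,\label{eq:K1}\\
 \E\,\pi_K(Y)&\ge h(QY)-33J.\label{eq:K2}
\end{align}
\end{lem}
\begin{proof}
Take four independent copies $X_1,\dots,X_4$, with joint label $\Omega$. Write $Z_{ij}=X_i+X_j$ and $\Sigma=X_1+X_2+X_3+X_4$. Then $\varphi\sigma X$ is $Z_{12}$ given $(\Sigma,\Omega)$. The variable $Y$ is $Z_{12}$ given $(Z_{13},Z_{24},\Omega)$, which is the same as $Z_{12}$ given $(Z_{13},\Sigma,\Omega)$. Hence, in both readings,
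\begin{align*}
 J&=H(\varphi\sigma X)-H(\sigma\varphi X)\\
 &=I(Z_{12};Z_{13}\mid\Sigma,\Omega)\ge0.
\end{align*}

In Reading B we have $Y=QPX$. In Reading A we have $Y=PQX$, and $Y$ is obtained from $QPX$ by enlarging the label. Together with Lemma~\ref{lem:rules}(iii), this gives \eqref{eq:Y1}--\eqref{eq:Y3}.

Permuting the first three copies permutes $Z_{12},Z_{13},Z_{23}$ and fixes $\Sigma$. So these three variables have equal entropies given $(\Sigma,\Omega)$, and each pair has conditional mutual information $J$. Also $Z_{12}+Z_{23}=Z_{13}$.

Apply Proposition~\ref{prop:BSG} to $(Z_{12},Z_{23})$ for each value of $(\Sigma,\Omega)$, and average. Once $Z_{13}$ is fixed, $Z_{23}$ is a translate of $Z_{12}$. Writing $\omega$ for the label of $Y$, we obtain
\[
 \E_\omega d[Y_\omega;Y_\omega]\le3J .
\]
Proposition~\ref{prop:PFR} now gives subspaces $K_\omega$ for which Lemma~\ref{lem:near} applies to $Y$ with $e_1+e_2\le33J$.

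In both readings \eqref{eq:dimK} gives \eqref{eq:K1}. In Reading A, \eqref{eq:sumK} gives
\[
 h(QY)=2H(Y)-H(\sigma Y)\le\E\,\pi_K(Y)+e_1 .
\]
In Reading B, \eqref{eq:sumK} and \eqref{eq:dimK} give
\[
 h(QY)=\dim V-H(\sigma Y)\le\E\,\pi_K(Y)+e_2 .
\]
This proves \eqref{eq:K2}.
\end{proof}

\begin{prop}\label{prop:growth}
For every $a\in[1,2)$ there is $\delta\in(0,1]$ such that, in both readings:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item every $\delta$-spread $X$ satisfies $h(PX)\ge a\,h(X)$;
\item for every $X$ and $j\ge1$, there is $S$ with
\[
 h(P^jX)\ge\delta c(S)+a^jh(X^S).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix a reading. The choice of $\delta$ below is the same in both.

\textbf{\textit{Step 1}}: We show that (a) implies (b), with the same $a$ and $\delta$.

Choose $S$ to minimize $\delta c(S)+h(X^S)$. Comparison with the trivial reduction gives $\pi_S(X)\ge\delta c(S)$. Comparison with further reductions shows that $X^S$ is $\delta$-spread. By Lemma~\ref{lem:rules},
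\[
 h(PX)=\pi_S(PX)+h(P(X^S))\ge\delta c(S)+a\,h(X^S).
\]
This is the case $j=1$. Applied to $P^jX$, it gives $S_1$ with
\[
 h(P^{j+1}X)\ge\delta c(S_1)+a\,h(P^j(X^{S_1})).
\]
Now apply the induction hypothesis to $X^{S_1}$, and compose the two reductions.

\textbf{\textit{Step 2}}: We set up an improvement of (a).

Statement (a) holds for $a=\delta=1$. Assume that it holds for $(a,\delta)$, and put
\[
 \eta=(2-a)^2/200,\qquad\delta'=\min\{\delta/8,\eta\}.
\]
We claim that (a) holds for $(a+\eta,\delta')$. Iterating this claim makes $a$ tend to $2$, which proves the proposition.

Suppose that the claim fails for a $\delta'$-spread $X$. Write $h_j=h(P^jX)$, so that
\begin{equation}\label{eq:fail}
 h_1<(a+\eta)h_0 .
\end{equation}
In particular $h_0>0$. For $1\le j\le3$ and every $S$, we have
\begin{equation}\label{eq:iter}
 h(P^j(X^S))\ge a^j\big(h_0-\delta'c(S)\big).
\end{equation}
Indeed, by (b) for $X^S$ and the spreadness of $X$, the left side is at least
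\[
 \delta c(S')+a^j\big(h_0-\delta'c(S)-\delta'c(S')\big)
\]
for some $S'$, and $a^j\delta'\le\delta$. The trivial reduction in \eqref{eq:iter} gives $h_j\ge a^jh_0$.

\textbf{\textit{Step 3}}: We show that the quantity $J$ of Lemma~\ref{lem:end} is small.

By Lemma~\ref{lem:rules}(iii), $QX$ is $\delta$-spread. Hence $h(PQX)\ge a(2h_0-h_1)$. Since $h(QPX)=2h_1-h_2$, \eqref{eq:fail} gives
\begin{equation}\label{eq:J}
 J+h_2\le(2+a)h_1-2ah_0\le(a^2+4\eta)h_0 .
\end{equation}
As $h_2\ge a^2h_0$, it follows that $J\le4\eta h_0$.

\textbf{\textit{Step 4}}: We bound $\E\,\pi_K(Y)$ from below.

The inequality $J\ge0$, applied to $PX$ in place of $X$, gives
\[
 h(PQPX)\le h(QP^2X)=2h_2-h_3 .
\]
Using \eqref{eq:Y1}, \eqref{eq:Y2} and \eqref{eq:J}, we get
\begin{align*}
 h(QY)&=2h(Y)-h(PY)\\
 &\ge4h_1-4h_2+h_3-2J\\
 &\ge\big(4a-4(a^2+4\eta)+a^3\big)h_0\\
 &=\big(a(2-a)^2-16\eta\big)h_0\ \ge\ 184\eta h_0 .
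\end{align*}
Since $33J\le132\eta h_0$, \eqref{eq:K2} yields $\E\,\pi_K(Y)\ge52\eta h_0$.

\textbf{\textit{Step 5}}: We bound the same quantity from above.

By \eqref{eq:Y3}, \eqref{eq:fail} and \eqref{eq:iter}, every $S$ satisfies
\[
 \pi_S(Y)\le h_1-h(P(X^S))\le\eta h_0+2\delta'c(S).
\]
We have $h(Y)\le2h_1\le4h_0$ and $33J\le h_0$. So \eqref{eq:K1} gives $\E\,c(K)\le5h_0$. Therefore $\E\,\pi_K(Y)\le11\eta h_0$, which contradicts Step 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
We may assume $V\ne0$. Put
\[
 \rho(X)=\min_{T\ne V}\frac{H(X\bmod T)}{\codim T}.
\]
This number lies in $[0,1]$, does not decrease under $\sigma$, and is initially at least $1/m$. Choose $a\in(1,2)$ with $a^{1+\eps}\ge2$ and $2-a\le2^{-1/\eps}$. Let $\delta$ be given by Proposition~\ref{prop:growth}. We double repeatedly, in three ranges of $\rho$.

\emph{Low rate.} Apply Proposition~\ref{prop:growth}(b) in Reading A to $X\bmod T$. For some $S\supseteq T$,
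\begin{align*}
 H(\sigma X\bmod T)&\ge\delta\dim(S/T)+aH(X\bmod S)\\
 &\ge\min\{\delta,a\rho(X)\}\codim T .
\end{align*}
Thus $\rho\ge\delta$ after $j_1=\lceil\log_am\rceil$ doublings. Note that $2^{j_1}\le2m^{1+\eps}$.

\emph{Intermediate rate.} Let
\[
 \Delta=H(\sigma X)-H(X)=\E_{\omega,\omega'}\,d[X_\omega;X_{\omega'}].
\]
For each $\omega'$, apply Proposition~\ref{prop:PFR} to $X_{\omega'}$ and to the $X_\omega$ closest to it. This gives subspaces with $e_1+e_2\le22\Delta$ in Lemma~\ref{lem:near}. By \eqref{eq:sumK} and \eqref{eq:dimK},
\begin{align*}
 \Delta&\ge\rho(X)\,\E\codim K-e_1\\
 &\ge\rho(X)D(X)-e_2-e_1 .
\end{align*}
Hence $D(\sigma X)\le(1-\rho(X)/23)D(X)$. The same estimate in every quotient shows that, once $\rho\ge\delta$, each doubling multiplies $1-\rho$ by at most $1-\delta/23$. After a number $j_2$ of further doublings that depends only on $\eps$, we have $\rho\ge1-\delta$.

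\emph{High rate.} A variable with $\rho\ge1-\delta$ is $\delta$-spread in Reading B. By Proposition~\ref{prop:growth}(a),
\[
 D(\sigma X)=2D(X)-D(\varphi X)\le(2-a)D(X).
\]
After $j_3=\lceil\eps\log_2M\rceil$ more doublings, the deficiency is at most $(\dim V)/M$.

In total we used $2^{j_1+j_2+j_3}\le C_\eps m^{1+\eps}M^\eps$ copies. Further copies cannot lower the entropy.
\end{proof}

\section{From Additive Codes to Linear Codes}\label{sec:lin}

\begin{thm}\label{thm:lin}
For every $\eps>0$ there is $C_\eps\ge1$ with the following property. Suppose that $\I$ has $n$ users and an additive code of rate at most $r$, and let $1\le k\le n^{1-\eps}/(C_\eps r)$. Then at least $90\%$ of the $k$-user subinstances of $\I$ are $r$-reducible.
\end{thm}

Fix an additive $(t,N)$ code with $N\le rt$. The hypothesis forces $r\le n$. Let the messages be independent and uniform, and put $X_j=f_j(x_j)\in V=\F^N$. For a user $i$, write $Z_i=\sum_{j\in B_i}X_j$.

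Fixing the side information of user $i$ shows that $X_i+Z_i$ determines $x_i$, and hence also $Z_i$. Therefore
\begin{equation}\label{eq:dec}
 H(X_i)=t,\qquad H(X_i+Z_i)=t+H(Z_i).
\end{equation}

In a linear code, the interference at user $i$ lies in a subspace that misses the wanted signal. The next proposition finds an approximate version of this subspace in any additive code.

\begin{prop}\label{prop:sub}
There is $\Gamma$ with $1\le\Gamma\le C_\eps n^\eps$ such that each user $i$ has a subspace $S_i\subseteq V$ with
\begin{align}
 \sum_{j\in B_i}H(X_j\bmod S_i)&\le\Gamma N,\label{eq:leak}\\
 H(X_i\bmod S_i)&\ge15t/16.\label{eq:signal}
\end{align}
\end{prop}

\begin{proof}
Put $\gamma=\eps/3$, $M=32n$ and $\Gamma=C_2n^{3\gamma}$, where $C_2\ge1$ is chosen in Step 3. Let $b=|B_i|$. If $b\le\Gamma$, then $S_i=0$ works by \eqref{eq:dec}. Otherwise put $m=b/\Gamma\in(1,n]$.

\textbf{\textit{Step 1}}: We choose the subspace.

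Let $X$ be the labelled variable that has a uniform label $j\in B_i$ and equals $X_j$ on that label. Choose $S=S_i$ to minimize
\[
 \dim S+m\,H(X\bmod S).
\]
Comparison with $V$ gives $H(X\bmod S)\le N/m$, which is \eqref{eq:leak}.

Put $Y=X|_S$. Comparison with a subspace $T\subseteq S$ gives
\begin{align*}
 H(Y\bmod T)&=H(X\bmod T)-H(X\bmod S)\\
 &\ge(\dim S-\dim T)/m .
\end{align*}
So Theorem~\ref{thm:mix}, with parameter $\gamma$, applies to $Y$ inside $S$. It gives an integer $s\ge1$ with
\[
 s+1\le C_1mn^{2\gamma}
\]
such that the sum of $s$ independent copies of $Y$ has entropy at least $\dim S-N/M$. Here $C_1$ depends only on $\eps$.

\textbf{\textit{Step 2}}: We compare independent copies with distinct interferers.

This is needed because each message occurs only once in $Z_i$. Put $Y_j=X_j|_S$ and $Y_E=\sum_{j\in E}Y_j$. Let $g(\ell)$ be the average of $H(Y_E)$ over all $\ell$-subsets $E\subseteq B_i$, with $g(0)=0$. We claim that, for $1\le\ell\le b$ and an independent copy of $Y$,
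\begin{equation}\label{eq:marg}
 \E_E\big[H(Y_E+Y)-H(Y_E)\big]\le g(\ell)-g(\ell-1).
\end{equation}

Let $j\in B_i$ be the index in the label of $Y$. If $j\in E$, remove $j$ from $E$. If $j\notin E$, remove a uniformly random element from $E$. Call the resulting set $E'$. By \eqref{eq:KV}, replacing $E$ by $E'$ can only increase the entropy increment due to $Y$. By symmetry, $E'$ is a uniform $(\ell-1)$-set and $j$ is uniform outside it. The average increment over $E'$ is thus $g(\ell)-g(\ell-1)$, which proves \eqref{eq:marg}.

Now add $s$ independent copies of $Y$ to $Y_E$. By Step 1, \eqref{eq:KV} and \eqref{eq:marg},
\[
 \dim S-N/M\le g(\ell)+s\big(g(\ell)-g(\ell-1)\big).
\]
In terms of $w(\ell)=\dim S-N/M-g(\ell)$, this says
\[
 w(\ell)\le\frac{s}{s+1}\,w(\ell-1).
\]
Since $w(0)\le N$, we conclude that
\begin{equation}\label{eq:fill}
 \dim S-g(b)\le N/M+Ne^{-b/(s+1)} .
\end{equation}

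\textbf{\textit{Step 3}}: We show that the wanted signal survives modulo $S$.

We have $b/(s+1)\ge(C_2/C_1)n^\gamma$. Choose $C_2$, depending only on $\eps$, so that this is at least $\ln(32n)$ for all $n\ge1$. Since $N\le nt$, the right side of \eqref{eq:fill} is then at most $t/16$.

The cosets $X_j\bmod S$ for $j\in B_i$ determine $Z_i\bmod S$. Hence $H_S(Z_i)\ge g(b)$, and
\[
 H(Z_i+U_S)-H(Z_i)=\dim S-H_S(Z_i)\le t/16 .
\]
Finally, by \eqref{eq:KV} and \eqref{eq:dec},
\begin{align*}
 H(X_i\bmod S)&=H(X_i+U_S)-H(U_S)\\
 &\ge H(X_i+Z_i+U_S)-H(Z_i+U_S)\\
 &\ge H(X_i+Z_i)-H(Z_i)-t/16\\
 &=15t/16 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Choose the constant of the theorem so that $k\le n/(230\Gamma r)$. Let $R$ be a uniformly random $k$-set of users. For $j\in R$ define
\begin{align*}
 W_j&=\bigcap_{i\in R:\ j\in B_i}S_i,\\
 \ell_j&=\sum_{i\in R:\ j\in B_i}H(X_j\bmod S_i),
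\end{align*}
where an empty intersection is $V$. The cosets of $X_j$ modulo these $S_i$ determine its coset modulo $W_j$. So $H(X_j\bmod W_j)\le\ell_j$.

A given pair of users lies in $R$ with probability at most $k^2/n^2$. By \eqref{eq:leak},
\[
 \E\sum_{j\in R}\ell_j\le\frac{k^2}{n^2}\,n\Gamma N\le\frac{kt}{230}.
\]
Let $R'=\{j\in R:\ell_j\le7t/16\}$. The expected size of $R\setminus R'$ is at most $16k/(7\cdot230)<k/100$. By Markov's inequality, $|R'|\ge0.9k$ with probability at least $0.9$.

It remains to construct a linear code for $\I[R']$. Given $X_j\bmod W_j$, the variable $X_j\bmod S_j$ lies in a coset of $(W_j+S_j)/S_j$. So for $j\in R'$, \eqref{eq:signal} gives
\[
 \dim\big((W_j+S_j)/S_j\big)\ge15t/16-\ell_j\ge t/2 .
\]
We can therefore choose $\lceil t/2\rceil$ vectors of $W_j$ that are independent modulo $S_j$. Let them be the columns of $\boldsymbol H_j$.

For new messages $x'_j\in\F^{\lceil t/2\rceil}$, broadcast $\sum_{j\in R'}\boldsymbol H_jx'_j$. User $i\in R'$ subtracts the terms it knows and reduces modulo $S_i$. Each interfering term lies in some $W_j\subseteq S_i$ and vanishes. What is left is $\boldsymbol H_ix'_i\bmod S_i$, which determines $x'_i$. This code is linear, and its rate is $N/\lceil t/2\rceil\le2r$.
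\end{proof}

\section{Concluding Remarks}

Applying arbitrary nonlinear maps to the individual messages before an XOR cannot reduce the rate below the square root of the binary linear rate, up to a factor $n^{o(1)}$. On almost all instances, it cannot reduce the rate below $n^{1/3-o(1)}$. Neither statement restricts the block length or the decoders. A code of subpolynomial rate for a typical instance would have to be non-additive on every polynomially large set of messages.

We do not know whether the exponents $2$ and $1/3$ are optimal, and we have not treated addition in odd characteristic. The main question, whether the unrestricted broadcast rate of a random instance is polynomial, remains open. By Remark~\ref{rem:LS}, it cannot be answered by linearizing every code over $\F$.

\end{document}
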